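# Exact drift of a ratchet in an aging glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve a model in which an asymmetric intruder sits in a cage shifted by the rearrangements of a glass, with detailed balance at a single temperature $T$. For a class of cages, and for any glass, the mean displacement after a quench is exactly proportional to the heat released. On a Gaussian landscape it then grows as $\log^{1/2}t$, the law reported for soft spheres. In the Barrat–Mézard model we prove, for any cage and any $T<T_g$, that it equals $v\log t+O(1)$, with an explicit sub-velocity $v$. The drift survives where $T_{eff}=T$, so it is not determined by $T_{eff}/T$. Below $T_g/2$, however, an intruder kept at its own temperature stalls exactly at $T_{eff}$, which gives a thermometer that needs no calibration.

---

A body that lacks mirror symmetry can turn the fluctuations of a non-equilibrium medium into directed motion [1,2]. The best understood setting is stationary, with two reservoirs at different temperatures. There the velocity has been computed in several models and is tied to the heat current [3–5]. An aging glass supplies two temperatures by itself. Its fast modes are at the bath temperature $T$, while the response-correlation ratio of its slow modes defines an effective temperature $T_{eff}$ [6].

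Gradenigo, Sarracino, Villamaina, Grigera and Puglisi [7] found in simulations that an asymmetric intruder in quenched soft spheres drifts as $\log^{1/2}t$. The prefactor, or *sub-velocity*, grew with $T_{eff}/T$. They attributed the effect to the heat flowing from slow to fast modes, and conjectured that $T_{eff}$ could be read from the drift. They left open whether the sub-velocity depends only on $T$, $T_{eff}$ and a few parameters. We know of no analytical theory of these observations. The Sinai model, also simulated in [7], does not provide one at leading order, because its limit law is symmetric whatever the skewness of the forces [8].

Here we derive the effect from a microscopic dynamics and settle the conjecture within it. We first obtain an identity between drift and heat that holds in any glass. We then compute the sub-velocity in the trap model of Barrat and Mézard [9], and compare it with $T_{eff}$. Our intruder is coupled to the glass through a cage, and not through the pair potential of [7], for which we claim no proof.

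The glass, by which we mean the region around the intruder, has an arbitrary energy $H(\sigma)$. Rearrangements $\sigma\to\sigma'$ are attempted at symmetric rates. The intruder is at $y+z\in\mathbb R^d$, where $y$ is the position of its cage. It feels a continuous potential $u(z)$, with $\min u=0$, that grows at least linearly at infinity. This potential is the only asymmetric ingredient.

Each attempt also proposes to shift the cage by a vector $\xi$, with an even weight $K(d\xi)$, while the intruder stays where it is. The total energy would change by
$$\eta=\Delta+u(z-\xi)-u(z),\qquad \Delta=H(\sigma')-H(\sigma),$$
and the move is accepted with the Metropolis probability $w(\eta)=\min(1,e^{-\beta\eta})$, where $\beta=1/T$. The intruder is the fast mode: between attempts $z$ is redrawn from $\pi(dz)=e^{-\beta u(z)}dz/Z(\beta)$. A move therefore occurs at its attempt rate multiplied by
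$$W(\Delta,d\xi)=K(d\xi)\int\pi(dz)\,w\big(\Delta+u(z-\xi)-u(z)\big).\tag{1}$$
We call the shifts *local* if $K$ is a probability with bounded support, and *free* if $K(d\xi)=d\xi$.

Let $X(t)$ be the displacement of the cage along the $x$ axis since the quench. Its mean is also the mean displacement of the intruder. Let $Q(t)=\langle H(0)-H(t)\rangle$ be the heat released. Both are governed by the functions
$$W(\Delta)=\int W(\Delta,d\xi),\qquad V(\Delta)=\int\xi_x\,W(\Delta,d\xi).$$
The substitution $(z,\xi)\to(z-\xi,-\xi)$ in (1) gives
$$W(-\Delta)=e^{\beta\Delta}W(\Delta),\qquad V(-\Delta)=-e^{\beta\Delta}V(\Delta).\tag{2}$$
Thus the glass obeys detailed balance, and there is no drift at equilibrium. If $u$ is even then $V=0$, and there is no drift during aging either.

Write $\hat f(s)=\int e^{s\Delta}f(\Delta)\,d\Delta$. Taking $\eta$ as the integration variable we find, for $0<s<\beta$,
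$$\begin{pmatrix}\hat W(s)\\ \hat V(s)\end{pmatrix}=\frac{\beta}{s(\beta-s)Z(\beta)}\int K(d\xi)\begin{pmatrix}1\\ \xi_x\end{pmatrix}\Gamma_s(\xi),\qquad \Gamma_s(\xi)=\int dz\,e^{-(\beta-s)u(z)-su(z-\xi)}.\tag{3}$$
Below, $c$ and $C$ denote positive constants that may change from line to line.

Let us first consider cages with a constant specific heat $\alpha$ and a constant thermal expansion coefficient $\kappa$, so that at all temperatures
$$\langle u\rangle_\pi=\alpha T,\qquad \langle z_x\rangle_\pi=z_0+\kappa T.\tag{4}$$
One example is the sawtooth in $d=1$, with slope $k_+$ on the right and $-k_-$ on the left. It has $\alpha=1$ and $\kappa=1/k_+-1/k_-$. A smooth example in $d=3$ is the bent well $u=\frac k2[(z_x-g|z_\perp|^2)^2+|z_\perp|^2]$, with $\alpha=3/2$ and $\kappa=2g/k$.

**Theorem 1.** *Take free shifts and a cage obeying (4). For any glass, any initial state and any time,*
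$$\langle X(t)\rangle=-\frac{\kappa}{1+\alpha}\,Q(t),\tag{5}$$
*provided the sum of $1+|\Delta|+|\xi|$ over the moves up to time $t$ has a finite mean. This proviso is automatic if $H$ and the total attempt rate are bounded.*

*Proof.* With free shifts, $z$ and $z'=z-\xi$ are independent variables in (3), with Gibbs weights at inverse temperatures $\beta-s$ and $s$. By (4), $Z(s)\propto s^{-\alpha}$, and so $\hat W(s)\propto[s(\beta-s)]^{-1-\alpha}$. Since $\xi=z-z'$,
$$\frac{\hat V(s)}{\hat W(s)}=\kappa\Big(\frac1{\beta-s}-\frac1s\Big)=\frac{\kappa}{1+\alpha}\,\frac{\hat W'(s)}{\hat W(s)}.$$
Uniqueness of the Laplace transform gives $V(\Delta)=\frac{\kappa}{1+\alpha}\Delta\,W(\Delta)$. The mean rate of change of $X-\frac{\kappa}{1+\alpha}H$ therefore vanishes in every configuration. ∎

The mechanism is simple. A downhill rearrangement leaves the intruder high in its new cage, most often on the soft side, and the intruder then slides back to the bottom. No assumption on the nature of aging enters (5). The ratchet acts as a calorimeter, and its time dependence is that of the energy.

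This suggests an origin for the exponent found in [7]. In a trap model, new energies $E'$ are proposed at unit rate from a density $\rho$. The energy $E_t$ of the glass then has the generator
$$\mathcal Lf(E)=\int\rho(E')\,W(E'-E)\,[f(E')-f(E)]\,dE'.$$
For model glass-formers the distribution of energy minima is close to Gaussian [10]. At $T=0$, extreme-value statistics then leads to $E_t\propto-\log^{1/2}t$ (see [11]). We prove this for our rates, at positive temperature.

**Corollary.** *In the setting of Theorem 1, let $\rho$ be a centered Gaussian of variance $\Sigma^2$, and quench from infinite temperature. If $t\to\infty$ and $T\to0$ with $\limsup T\sqrt{2\log t}<\Sigma/2$, then*
$$\langle X(t)\rangle=-\frac{\kappa\,\Sigma}{1+\alpha}\sqrt{2\log t}\;\big(1+o(1)\big).\tag{6}$$

*Proof.* Set $\Sigma=1$ and $L=\sqrt{2\log t}$, and fix a small $\epsilon>0$. Since $Z(s)\propto s^{-\alpha}$, the set $\{u\le\lambda\}$ has volume $c_0\lambda^\alpha$. Moreover $w(\eta)$ is the probability that an exponential variable of mean $T$ exceeds $\eta$. Hence $W(\Delta)=c_0\langle(G-\Delta)_+^\alpha\rangle$, where $G$ is gamma distributed with shape $1+\alpha$ and scale $T$. Uniformly in $T\le1$,
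$$c_0(-\Delta)_+^\alpha\le W(\Delta)\le C\big[1+(-\Delta)_+^\alpha\big].$$
It follows that $\mathcal LE_+^p\le C-cE_+^p$ for every $p\ge1$, so all moments of $(E_t)_+$ stay bounded. Together with $|z|\le C(1+u(z))$, this verifies the proviso of Theorem 1.

It also shows that, for $D\ge1$, the energy goes below $-D$ before time $t$ with probability at most $C(1+t)D^\alpha e^{-D^2/2}$. With high probability it thus stays above $-(1+\epsilon)L$, and $\langle E_t\rangle\ge-(1+\epsilon)L-o(1)$.

From any $E>-(1-\epsilon)L$, the rate of jumps below that level is at least $t^{-(1-\epsilon)^2+o(1)}$. The level is therefore crossed before time $t$ with high probability. To exclude a return, we pair the jumps $\pm\Delta$ by means of (2):
$$\mathcal Le^{E}=e^E\int_0^\infty W(-\Delta)(e^\Delta-1)\,\rho(E-\Delta)\big[e^{-(2E+\beta)\Delta}-e^{-\Delta}\big]d\Delta .$$
This is non-positive when $-2E\le\beta-1$. By the hypothesis on $T$, that range includes all $E\ge-(1+\epsilon)L$. So $e^{E}$, stopped on going below this level, is a supermartingale, and it climbs from $e^{-(1-\epsilon)L}$ to $e^{-(1-2\epsilon)L}$ with probability at most $e^{-\epsilon L}$. Hence $\langle E_t\rangle\le-(1-2\epsilon-o(1))L$. We conclude that $Q(t)/L\to1$, and (5) gives (6). ∎

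To study the role of $T_{eff}$ we need a glass that ages forever at fixed $T$. From now on we take the exponential landscape $\rho(E)=be^{bE}$, $E\le0$, with $b=1/T_g$ and $a=\beta-b>0$. The shifts are local and the cage is arbitrary. The initial state is the equilibrium one at any $T_0\in(T_g,\infty]$. Aging in this model is entropic below $T_g/2$ and activated above [12].

**Theorem 2.** *For every $T<T_g$,*
$$Q(t)=T_g\log t+O(1),\qquad \langle X(t)\rangle=v\log t+O(1),$$
*where*
$$v=-T_g\frac{\hat V(b)}{\hat W'(b)}=\frac{T_g\,\langle\xi_x\rangle_*}{b^{-1}-a^{-1}+\langle u(z-\xi)-u(z)\rangle_*}.\tag{7}$$
*Here $\langle\cdot\rangle_*$ is the average with weight $K(d\xi)\,dz\,e^{-au(z)-bu(z-\xi)}$. At $T=T_g/2$ the ratio is to be read as $-T_g\hat V'(b)/\hat W''(b)$.*

The function $W$ is positive and non-increasing, and $W(\Delta)\le\min(1,e^{-\beta\Delta})$. Its transform is strictly convex and symmetric about $\beta/2$, so $\hat W'(b)<0$ exactly when $T<T_g/2$. The dynamics is reversible with respect to the infinite measure $\mu(dE)=be^{-aE}dE$.

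The proof needs two lemmas. The logarithmic decay of the energy is known for the model without intruder [9,13]. The first lemma bounds the deviations from it, by an argument in the manner of Nash [14].

**Lemma 1.** *For $t\ge1$ and $r\ge0$, $\;P(|E_t+T_g\log t|>r)\le Ce^{-cr}$.*

*Proof.* Take first $T_0=\infty$, and let $f_t$ be the density of $E_t$ with respect to $\mu$. Since $W\le1$, the law of $E_t$ is at most $(1+t)\rho$. Thus $f_t(E)\le(1+t)e^{\beta E}$ and $P(E_t<-D)\le(1+t)e^{-bD}$, which is one half of the claim.

For the other half let $n(t)=\int f_t^2\,d\mu$. By reversibility,
$$-n'(t)=2\iint_{E>E'}\mu(dE)\,\rho(E')\,dE'\;W(E'-E)\,[f_t(E)-f_t(E')]^2 .$$
For $E>-D>E'$ we have $W(E'-E)\ge W(0)$ and
$$f_t(E)^2\le2[f_t(E)-f_t(E')]^2+2(1+t)^2e^{-2\beta D}.$$
Average this over $E'<-D$ with weight $e^{bD}\rho(E')$, and integrate over $E>-D$ with $\mu$. For $E<-D$ use the pointwise bound on $f_t$. The result is
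$$n\le-\frac{e^{bD}}{W(0)}\,n'+C(1+t)^2e^{-(\beta+b)D}.$$
For large $t$ choose $e^{bD}=W(0)t/p$, with $p=\beta/b$. Then $tn'+pn\le Ct^{-a/b}$, and since $p>a/b$ this integrates to $n\le Ct^{-a/b}$. The Cauchy–Schwarz inequality now gives $P(E_t>-D)\le C\,t^{-a/2b}e^{aD/2}$ for every $D\ge0$, which is the other half.

For finite $T_0$, the initial density relative to $\rho$ is proportional to $e^{-E/T_0}$. It lies in $L^q(\rho)$ for $1<q<T_0/T_g$, so Hölder's inequality transfers the bound with a smaller $c$. ∎

The second lemma controls the contribution of the shallow traps. This is delicate above $T_g/2$, where the glass keeps returning to them. Fix $0<\gamma<a$, with $\gamma<a-b$ if $T<T_g/2$, and let $h(E)=e^{(b+\gamma)E}$.

**Lemma 2.** *Let $|g|\le Ch$. If $T\ge T_g/2$, assume also that $\int g\,d\mu=0$. Then $\int_0^t\langle g(E_s)\rangle\,ds$ is bounded in $t$.*

*Proof.* The jumps from $E$ are restricted to $\Delta\le-E$. Removing this restriction we get, uniformly for $0<\theta\le\gamma$,
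$$\mathcal Le^{\theta E}=b\,e^{(b+\theta)E}\big[\hat W(b+\theta)-\hat W(b)\big]+O\big(\theta(1+|E|)e^{\beta E}\big).\tag{8}$$

Let $T<T_g/2$. For $\theta=\gamma$ the bracket is negative, so $\mathcal Le^{\gamma E}\le-ch$ for $E$ below some level $-R$. Put $F(E)=e^{\gamma\min(E,-R)}$. Below $-R$ we have $\mathcal LF\le\mathcal Le^{\gamma E}$. Above $-R$ the function $F$ is maximal, and jumps below $-R-1$ have rate at least $W(0)e^{-b(R+1)}$. Hence
$$\mathcal LF\le-ch\quad\text{everywhere}.\tag{9}$$
Since $0\le F\le1$, it follows that $\int_0^\infty\langle h(E_s)\rangle ds\le1/c$ for every initial state.

Let now $T\ge T_g/2$. The bracket is positive, so $\mathcal Le^{\gamma E}\ge ch$ outside some interval $B=[-R,0]$. From $B$ we have $W(E'-E)\ge\epsilon=W(R)$ for all $E'$. Following the splitting method [15], we regard this part of the rate as a killing, and define
$$\mathcal L^\dagger f=\mathcal Lf-\epsilon\,1_B\int f\rho\,dE .$$
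For large $A$, the positive function $A-e^{\gamma E}$ satisfies $\mathcal L^\dagger(A-e^{\gamma E})\le-ch$ everywhere. Therefore $\int_0^\infty e^{s\mathcal L^\dagger}h\,ds\le A/c$. The function $\phi=\int_0^\infty e^{s\mathcal L^\dagger}g\,ds$ is then bounded, and it solves
$$\mathcal L\phi=-g+\epsilon\,1_B\int\phi\rho\,dE.\tag{10}$$

We show that the last term vanishes. By reversibility,
$$\int e^{\theta E}\mathcal L\phi\,d\mu=\int\phi\,\mathcal Le^{\theta E}d\mu,$$
where the double integrals converge absolutely because $b+\theta>a$. By (8), the right side is at most
$$C\,\frac{\hat W(b+\theta)-\hat W(b)}{\theta+b-a}+C\theta$$
in absolute value. This tends to zero with $\theta$, including for $a=b$, where $\hat W'(b)=0$. Since $\mathcal L\phi$ is $\mu$-integrable by (10), we get $\int\mathcal L\phi\,d\mu=0$. Integrating (10) against $\mu$ then gives $\int\phi\rho\,dE=0$. Hence $\int_0^t\langle g\rangle ds=\langle\phi(E_0)-\phi(E_t)\rangle$, which is bounded. ∎

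*Proof of Theorem 2.* The statement on $Q$ follows from Lemma 1. For later use we consider any weight $j$ with $|j(\Delta)|\le C(1+\Delta^2)W(\Delta)$, and the accumulated quantity
$$J(t)=\int_0^t ds\,\Big\langle\int\rho(E')\,j(E'-E_s)\,dE'\Big\rangle .$$
For $j=V$ this is $\langle X(t)\rangle$. If $T\ge T_g/2$, we require that $j$ have the same symmetry (2) as $V$. For any constant $\Lambda$, put $k=j+\Lambda\Delta W$. Then
$$\frac{d}{dt}\,[J-\Lambda Q]=\langle g(E_t)\rangle,\qquad g(E)=be^{bE}\Big[\hat k(b)-\int_{-E}^\infty e^{b\Delta}k(\Delta)\,d\Delta\Big].$$
For $T\neq T_g/2$ choose $\Lambda=-\hat j(b)/\hat W'(b)$. Then $\hat k(b)=0$ and $|g|\le Ch$. Below $T_g/2$, Lemma 2 applies at once.

For $T\ge T_g/2$, define $\psi(\Delta)=(e^{b\Delta}-e^{a\Delta})/(b-a)$, with $\psi=\Delta e^{b\Delta}$ if $a=b$. The symmetry of $k$ gives
$$\hat k(b)=(b-a)\int_0^\infty k\,\psi\,d\Delta .$$
When $\hat k(b)=0$, exchanging the order of integration gives
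$$\int g\,d\mu=-b^2\int_0^\infty k\,\psi\,d\Delta .$$
So the single condition $\int_0^\infty k\psi\,d\Delta=0$ ensures both hypotheses of Lemma 2. For $a<b$ it is our choice of $\Lambda$. For $a=b$ it selects $\Lambda=-\hat j'(b)/\hat W''(b)$. In all cases
$$J(t)=\Lambda Q(t)+O(1)=\Lambda T_g\log t+O(1).\tag{11}$$
Taking $j=V$ and using (3) gives (7). ∎

The drift is again proportional to the heat, now up to a bounded term. Below $T_g/2$ it is also visible in a single history. Indeed $X+\Lambda E_t-\int_0^tg\,ds$ is a martingale, whose variance is given by (11) with the weight $j=\int(\xi_x+\Lambda\Delta)^2W(\Delta,d\xi)$. The variance of $E_t$ is bounded by Lemma 1. So is that of $\int_0^tg\,ds$, by the Markov property and the uniform bound that follows (9). The variance of $X$ therefore grows as $\log t$, as observed in [7], and $X(t)/\log t\to v$ in mean square.

The direction of the motion can be determined without any expansion. In $d=1$, call a cage *stiffer on the right* if $u$ is strictly monotone on each side of its minimum, and the midpoint of the interval $I_\lambda=\{u\le\lambda\}$ is strictly decreasing in $\lambda$. The sawtooth with $k_+>k_-$ is an example.

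**Theorem 3.** *If the cage is stiffer on the right and $K$ is not concentrated at $0$, then $v>0$ for every $T<T_g$.*

*Proof.* Insert $e^{-su(z)}=s\int_0^\infty e^{-s\lambda}1_{I_\lambda}(z)\,d\lambda$ in (3). For $\xi>0$ let
$$S(\lambda,\lambda')=|I_\lambda\cap(I_{\lambda'}-\xi)|-|I_\lambda\cap(I_{\lambda'}+\xi)| .$$
This is antisymmetric in $\lambda,\lambda'$, so
$$\Gamma_b(\xi)-\Gamma_b(-\xi)=ab\iint_{\lambda>\lambda'>0}\big(e^{-a\lambda'-b\lambda}-e^{-a\lambda-b\lambda'}\big)\,S(\lambda,\lambda')\,d\lambda\,d\lambda' .\tag{12}$$
The overlap of two intervals is a non-increasing function of the distance between their midpoints. Hence $S\ge0$ for $\lambda>\lambda'$, with strict inequality when $\lambda'$ is large and $\lambda$ is close to it. The bracket in (12) has the sign of $a-b$, and therefore so does $\hat V(b)$. Since $\hat W'(b)$ has the opposite sign, $v>0$. At $a=b$ the same conclusion follows after dividing both quantities by $a-b$. ∎

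We now compare the drift with the effective temperature. For the model without intruder, Sollich [16] found from the initial slope of the fluctuation-dissipation plot that
$$T_{eff}=T_g/2\quad(T<T_g/2),\qquad T_{eff}=T\quad(T_g/2<T<T_g).\tag{13}$$
We only need to check that the cage does not alter these values. Consider an observable that changes by an independent step $\pm1$ at each move, with a small conjugate field applied from the quench on. Its mean square displacement is the mean number of moves $N(t)$, which is $J$ for the weight $j=W$. Its integrated response $\chi(t)$ is $J$ for the weight $j=-W'$, which satisfies $0\le-W'\le\beta W$. The effective temperature is the limit of $N/2\chi$.

Below $T_g/2$, the transform of $-W'$ at $b$ is $b\hat W(b)$, so (11) gives $T_{eff}=1/2b$. For $T\ge T_g/2$, the weight $-W'-\beta W/2$ has the symmetry of $V$, so $\chi-\beta N/2=O(\log t)$. In this range $\hat W'(b)\ge0$, which gives $\mathcal LE^2\le Ce^{bE}$, while the escape rate is at least $W(0)e^{bE}$. Lemma 1 then implies $N\ge c\log^2t$ at large times, so $T_{eff}=T$.

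The calibration requested in [7] can now be written down. Take $d=1$, shifts $\pm\ell$, and a smooth cage whose derivatives grow at most polynomially. Integrations by parts give $\Gamma_s'(0)=0$ and
$$\Gamma_s'''(0)=\tfrac12\,s(\beta-s)(\beta-2s)\,Z(\beta)\,\langle u'^3\rangle_\pi,\qquad\langle u'^3\rangle_\pi=2T^2\langle u'''\rangle_\pi .$$
Moreover $\hat W'/\hat W=(2s-\beta)/[s(\beta-s)]+O(\ell^2)$. Inserting these in (7), we obtain
$$v=\frac{\ell^4\,\langle u'''\rangle_\pi}{6\,T_g}\Big(1-\frac T{T_g}\Big)^2+O(\ell^6).\tag{14}$$
Below $T_g/2$ the last factor is $(1-T/2T_{eff})^2$. It increases with $T_{eff}/T$, which is the trend found in [7]. In this regime (7) depends only on $T$, $T_{eff}$, the cage and the shifts, so the conjecture holds.

For $T_g/2\le T<T_g$ it fails. There $T_{eff}=T$, and yet $v>0$ by Theorem 3. By (14), two glasses with the same $T$ and $T_{eff}$, but different $T_g$, in general drive the same intruder with different sub-velocities. Unlike a ratchet between two reservoirs, this one does not stop when the two temperatures coincide.

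A thermometer that is independent of the cage is obtained by giving the intruder its own temperature $T_r=1/\beta_r$. That is, $\pi$ in (1) is replaced by the Gibbs law at $T_r$, while $w$ is unchanged. The idea of tuning a thermometer until its heat exchange vanishes is due to [6,17]. Here the quantity that vanishes is a displacement.

**Theorem 4.** *Let $T<T_g/2$. There is $T_1\in(T_{eff},T_g)$ such that $\langle X(t)\rangle=v(T_r)\log t+O(1)$ for all $0<T_r<T_1$. For every cage, $v(T_{eff})=0$. Under the hypotheses of Theorem 3, $v(T_r)$ has the sign of $T_{eff}-T_r$.*

*Proof.* Let $T_r<T_g$. Equation (3) holds for $0<s<\min(\beta,\beta_r)$, with $\beta_r$ replacing $\beta$ in $\Gamma_s$ and in $Z$. The function $W$ is still positive, non-increasing and at most $1$. For each such $s$ it is also $O(e^{-s\Delta})$, because $w(\eta)\le e^{-s\eta}$.

The function $\int K(d\xi)\Gamma_s(\xi)$ is convex in $s$ and symmetric about $\beta_r/2$. Its derivative at $b$ is therefore non-positive when $T_r\le T_g/2$. The prefactor in (3) is strictly decreasing at $b$, since $b<\beta/2$. Hence $\hat W'(b)<0$ for $T_r\le T_g/2$, and by continuity for all $T_r$ below some $T_1>T_g/2$.

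These properties suffice for (9), with $\gamma$ small enough, as its proof made no other use of detailed balance. Since $h\ge F^{1+b/\gamma}$, Jensen's inequality gives $\frac d{dt}\langle F\rangle\le-c\langle F\rangle^{1+b/\gamma}$. It follows that $\langle e^{\gamma E_t}\rangle\le Ct^{-\gamma/b}$. Together with $P(E_t<-D)\le P(E_0<-D)+te^{-bD}$, this restores Lemma 1. Equation (11) follows as before, and with it $v=-T_g\hat V(b)/\hat W'(b)$ and $T_{eff}=T_g/2$.

At $\beta_r=2b$ the function $\Gamma_b(\xi)$ is even, so $\hat V(b)=0$. Finally, (12) with $a$ replaced by $\beta_r-b$ shows that $\hat V(b)$ has the sign of $\beta_r-2b$. ∎

In conclusion, we have proved the ratchet effect for a caged intruder in an aging glass, and identified what it measures. The drift follows the heat released, exactly for the cages (4) in any glass, and up to a bounded term for any cage in the Barrat–Mézard model. It grows as $\log^{1/2}t$ on a Gaussian landscape and as $\log t$ on an exponential one. The sub-velocity is a function of $T$ and $T_{eff}$ in the entropic regime, but not in the activated one. In the entropic regime, $T_{eff}$ is the intruder temperature at which the drift reverses.

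Two tests would show how far these results extend to intruders with pair interactions. The first is to plot the displacement against the energy of the inherent structure, for which the theory suggests a straight line. The second is to couple the intruder to a separate thermostat, and compare the stall temperature with the response-correlation ratio.

## References

[1] Reimann P 2002 *Phys. Rep.* **361** 57

[2] Hänggi P and Marchesoni F 2009 *Rev. Mod. Phys.* **81** 387

[3] Van den Broeck C, Kawai R and Meurs P 2004 *Phys. Rev. Lett.* **93** 090601

[4] Hosaka Y, Yasuda K, Sou I, Okamoto R and Komura S 2017 *J. Phys. Soc. Japan* **86** 113801

[5] Al-Hiyasat A, Ro S and Tailleur J 2025 Statistical mechanics of a cold tracer in a hot bath, arXiv:2503.01998

[6] Cugliandolo L F, Kurchan J and Peliti L 1997 *Phys. Rev. E* **55** 3898

[7] Gradenigo G, Sarracino A, Villamaina D, Grigera T S and Puglisi A 2010 *J. Stat. Mech.* L12002, arXiv:1007.2090

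[8] Kesten H 1986 *Physica A* **138** 299

[9] Barrat A and Mézard M 1995 *J. Physique I* **5** 941

[10] Büchner S and Heuer A 1999 *Phys. Rev. E* **60** 6507

[11] Bertin E 2010 Entropic aging and extreme value statistics, arXiv:1004.1597

[12] Bertin E 2003 *J. Phys. A: Math. Gen.* **36** 10683

[13] Tapias D, Paprotzki E and Sollich P 2020 *J. Stat. Mech.* 093302, arXiv:2005.04994

[14] Nash J 1958 *Amer. J. Math.* **80** 931

[15] Nummelin E 1984 *General Irreducible Markov Chains and Non-Negative Operators* (Cambridge: Cambridge University Press)

[16] Sollich P 2006 *J. Phys. A: Math. Gen.* **39** 2573, arXiv:cond-mat/0601007

[17] Exartier R and Peliti L 2000 *Eur. Phys. J. B* **16** 119, arXiv:cond-mat/9910412
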